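# Complete bipartite subgraphs of projective norm graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projective norm graph NG(q,t) contains no $K_{t,(t-1)!+1}$. We prove that it contains $K_{t,(t-1)!}$ for every $t$ and all large prime powers $q$. This settles a problem going back to Kollár, Rónyai and Szabó that was open for every $t\ge5$. We also find the limiting distribution of the number of common neighbours of $t$ vertices. In the opposite direction, we prove that NG(q,5) contains no $K_{6,17}$. Hence $\mathrm{ex}(v,K_{6,17})\ge(\frac12-o(1))v^{9/5}$, which improves the probabilistic lower bound by a power of $v$.

## 1. Introduction

Let $N$ be the norm from $\mathbb F_{q^{t-1}}$ to $\mathbb F_q$. The *projective norm graph* NG(q,t) has vertex set $\mathbb F_{q^{t-1}}\times\mathbb F_q^*$. Distinct vertices $(A,\alpha)$ and $(X,\xi)$ are adjacent when
$$N(A+X)=\alpha\xi .$$
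Alon, Rónyai and Szabó [1], refining [11], proved that this graph is $K_{t,(t-1)!+1}$-free. It follows that the Turán number $\mathrm{ex}(v,K_{t,s})$ has order $v^{2-1/t}$ for $s>(t-1)!$. For large $t$, Bukh [6] has since obtained an exponential threshold by a different construction.

Let $s_t$ be the largest integer such that NG(q,t) contains $K_{t,s_t}$ for all large $q$. The problem of determining $s_t$ goes back to [11]. Bayer, Mészáros, Rónyai and Szabó [4] call it "an important open question with far-reaching general consequences", since $s_t<(t-1)!$ could give new tight Turán bounds. Grosu [9] asked for a $K_{t,(t-1)!}$ for every $t\ge4$ and merely infinitely many $q$.

### Previous results

To my knowledge, the best previous results are the following.

* One has $s_2=1$ and $s_3=2$.
* Grosu [9] found $K_{4,6}$ in NG(p,4) for a set of primes of density $1/9$. The papers [4] and [13] extended this to all $q\ge5$, so $s_4=6$. In characteristic at least 5, [4] gives at least $(1+o(1))q^7$ copies.
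* For $t\ge5$, only $t-1\le s_t\le(t-1)!$ was known. It was not even known whether NG(q,t) contains $K_{t,t}$ for all large $q$ [4, 13].
* Ball and Pepe [2] proved that NG(q,4) is $K_{5,5}$-free for large $q$, which beats the probabilistic bound for $\mathrm{ex}(v,K_{5,5})$. In [3] they excluded $K_{t+1,(t-1)!-1}$ for $t\ge4$ and $q>(t-1)!$. For $t=5$ this is $K_{6,23}$. As they note, their result does not beat the probabilistic bound for any $t\ge5$.

### New results

**Theorem 1.** *Fix $t\ge3$ and put $D=(t-1)!$. The following hold for all prime powers $q$, with implied constants depending only on $t$.*

*(a) For $0\le r\le D$, the proportion of $t$-sets of vertices of* NG(q,t) *with exactly $r$ common neighbours is*
$$\frac1{r!}\sum_{j=0}^{D-r}\frac{(-1)^j}{j!}+O(q^{-1/2}).$$

*(b) For $1\le s\le D$, the number of labelled copies of $K_{t,s}$ is $(1+O(q^{-1/2}))\,q^{t^2}$.*

*In particular, $s_t=(t-1)!$.*

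The limit law in (a) is that of the number of fixed points of a random permutation of $D$ letters. The count in (b) agrees with that in a random graph of the same density.

**Theorem 2.** *For every prime power $q$, the graph* NG(q,5) *is $K_{6,17}$-free. Consequently*
$$\mathrm{ex}(v,K_{6,17})\ge\left(\tfrac12-o(1)\right)v^{9/5}.$$

The probabilistic lower bound for $\mathrm{ex}(v,K_{6,s})$ has exponent $2-\frac{s+4}{6s-1}$ [8], with a polylogarithmic gain in [5]. For $s=17$ this exponent is $1.792\ldots$. Theorem 2 raises the best known exponent to $9/5$ for $s=17,18,19,20$.

### Method

A related idea appears in Moisio [14, Theorem 4.1]. He counts elements of $\mathbb F_{q^n}$ with given trace and norm by transferring the count to the *split* system
$$x_1+\dots+x_n=1,\qquad x_1\cdots x_n=c .$$
For $n=3$ he then improves the general bound by combining the geometry of this system with Galois symmetry.

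We work with split forms of systems of shifted norm equations. Split equations were already used in [11] for the upper bound. Here, as in [14], we use them to transfer counts. Moisio's transfer is the Davenport–Hasse relation, which does not apply to shifts outside $\mathbb F_q$. We use a monodromy computation in the split model, and this gives Theorem 1. For Theorem 2 we combine a Cayley–Bacharach argument in the split model with the cyclic action of Frobenius.

## 2. The split model

Put $n=t-1\ge2$, $D=n!$, $L=\mathbb F_{q^n}$ and $k=\overline{\mathbb F}_q$.

Choose an $\mathbb F_q$-basis $\omega_1,\dots,\omega_n$ of $L$. In the corresponding coordinates $z_1,\dots,z_n$, the norm is a polynomial over $\mathbb F_q$. The substitution $x_j=\sum_i\omega_i^{q^{j-1}}z_i$ is invertible over $k$. It turns the norm into $x_1\cdots x_n$, and it turns $X\in L$ into the point
$$\underline X=(X,X^q,\dots,X^{q^{n-1}}).$$

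We use the Lang–Weil estimate [12] in the following standard form.

**(LW)** Let $V$ be the difference of two closed subsets of $\mathbb A^M$, each defined over $\mathbb F_q$ by at most $M$ polynomials of degree at most $M$. Suppose that $V_k$ has dimension $d$ and exactly one irreducible component of dimension $d$. Then $|V(\mathbb F_q)|=q^d+O_M(q^{d-1/2})$.

The geometric hypothesis concerns only $V_k$, so it can be checked in split coordinates.

Let $P=(\mathbb P^1_k)^n$, and let $H$ be the ample divisor class of multidegree $(1,\dots,1)$. In affine coordinates, sections of $\mathcal O(H)$ are multilinear polynomials, meaning polynomials of degree at most one in each variable. For $a\in P$, let $f_a$ be the section
$$f_a(x)=\prod_{j=1}^n(x_j-a_j),$$
where a factor with $a_j=\infty$ is replaced by $1$. It vanishes at $x\in P$ exactly when $x_j=a_j$ for some $j$. Call a family of points of $P$ *separated* if any two of them differ in every coordinate.

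The next lemma is a geometric form of the key lemma of [11].

**Lemma 3.** *If $a_0,\dots,a_n$ are separated, then $[f_{a_0}:\dots:f_{a_n}]$ is a finite flat morphism $P\to\mathbb P^n$ of degree $n!$.*

*Proof.* Each of the $n$ coordinates of a point can make at most one of the $n+1$ sections vanish. So the sections have no common zero. The resulting morphism pulls $\mathcal O(1)$ back to an ample bundle, hence is finite. A finite morphism between smooth varieties of equal dimension is flat. Its degree is $H^n=n!$. ∎

## 3. Proof of Theorem 1

### 3.1 The monodromy group

Let $\mathcal A\subset(\mathbb A^n)^n$ be the open set of separated tuples $a=(a_1,\dots,a_n)$, where $a_i=(a_{i1},\dots,a_{in})$. Put $\mathcal X=\mathcal B=\mathcal A\times\mathbb A^n$, and define
$$\pi:\mathcal X\to\mathcal B,\qquad (a,x)\mapsto\bigl(a,f_{a_1}(x),\dots,f_{a_n}(x)\bigr).$$

Apply Lemma 3 with $a_0=(\infty,\dots,\infty)$. The resulting map $\mathcal A\times P\to\mathcal A\times\mathbb P^n$ is proper with finite fibres, and $\pi$ is its restriction over $\mathcal A\times\mathbb A^n$. Thus $\pi$ is finite and flat of degree $D$. Both $\mathcal X$ and $\mathcal B$ are smooth and irreducible of dimension $n^2+n$.

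The fibre over $(a,0)$ consists of the $D$ distinct points given by
$$x_{\sigma(i)}=a_{i,\sigma(i)}\quad(1\le i\le n),\qquad\sigma\in S_n .$$
Hence $\pi$ is étale over a dense open set $\mathcal B^\circ$. Let $G\le S_D$ be the monodromy group of this cover over $k$.

**Proposition 4.** *In every characteristic, $G=S_D$.*

*Proof.* Following the classical strategy of Harris [10], we show that $G$ is 2-transitive and contains a transposition. Such a group contains every transposition.

For $1\le s\le D$, let $\mathcal Y_s$ be the locally closed set of tuples $(a,x^{(1)},\dots,x^{(s)})$ such that the $(a,x^{(l)})$ are distinct points of one fibre of $\pi$. Its part $\mathcal Y_s^\circ$ over $\mathcal B^\circ$ is a finite étale cover of $\mathcal B^\circ$. The connected components of $\mathcal Y_s^\circ$ are irreducible of dimension $n^2+n$. They correspond to the $G$-orbits on ordered $s$-tuples of distinct letters.

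*Step 1: $G$ is 2-transitive.* A point of $\mathcal Y_2$ is a triple $(a,x,y)$ with $x\ne y$ such that each $a_i$ is a zero of the polynomial
$$z\mapsto\prod_j(x_j-z_j)-\prod_j(y_j-z_j).$$
This polynomial is nonzero, by unique factorisation. So for fixed $(x,y)$, the possible $a$ form a set of dimension at most $n(n-1)$. The closed part of $\mathcal Y_2$ where $x_j=y_j$ for some $j$ therefore has dimension at most
$$(2n-1)+n(n-1)<n^2+n .$$

On the complementary open set $\mathcal Y_2'$, substitute $w_{ij}=(a_{ij}-x_j)/(y_j-x_j)$. The equations become $h(w_{i1},\dots,w_{in})=0$ for $1\le i\le n$, where
$$h(w)=\prod_jw_j-\prod_j(w_j-1).$$
Put $\Pi=\prod_{j<n}w_j$ and $\Pi'=\prod_{j<n}(w_j-1)$. Then $h=(\Pi-\Pi')w_n+\Pi'$. This has degree one in $w_n$ and coprime coefficients, so $h$ is irreducible.

Thus $\mathcal Y_2'$ is isomorphic to an open subset of the irreducible variety $\mathbb A^{2n}\times\{h=0\}^n$. The components of $\mathcal Y_2^\circ$ are disjoint open subsets of $\mathcal Y_2$, and each meets $\mathcal Y_2'$ by the dimension bound. So there is only one component.

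*Step 2: some fibre has exactly $D-1$ points.* The set $f_{a_1}=\dots=f_{a_{n-1}}=0$ in $\mathbb A^n$ is the union of the $D$ lines
$$\ell_\sigma=\{x:\ x_{\sigma(i)}=a_{i,\sigma(i)}\text{ for all }i<n\},\qquad\sigma\in S_n .$$
On each line, $f_{a_n}$ has degree exactly one in the free coordinate $x_{\sigma(n)}$. So for any $\beta\in k$, each line contains exactly one point of the fibre over $(a,0,\dots,0,\beta)$.

For a point $x$ on one of the lines, the sets $I_i=\{j:x_j=a_{ij}\}$ with $i<n$ are nonempty and disjoint. The point lies on exactly $\prod_{i<n}|I_i|$ of the lines. This number is $1$ unless there is a surjection $\tau:\{1,\dots,n\}\to\{1,\dots,n-1\}$ with $x_j=a_{\tau(j),j}$ for all $j$. In that case the number is $2$, and $f_{a_n}(x)$ equals
$$\beta_\tau=\prod_j\bigl(a_{\tau(j),j}-a_{nj}\bigr).$$

The $\beta_\tau$ are pairwise distinct as polynomials in $a$. Choose $a\in\mathcal A(k)$ at which their values are pairwise distinct, and put $\beta=\beta_\tau$ for one $\tau$. Exactly two of the lines then contribute the same point, so the fibre has $D-1$ points. Since it has length $D$, its multiplicities are $2,1,\dots,1$.

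*Step 3: $G$ contains a transposition.* Let $\widehat{\mathcal O}$ be the completed local ring of $\mathcal B$ at the point chosen in Step 2, and let $K$ be its fraction field. The base change of $\mathcal X$ to $\widehat{\mathcal O}$ is the spectrum of the product of the completed local rings of $\mathcal X$ at the points of the fibre. These rings are free over $\widehat{\mathcal O}$ of ranks $2,1,\dots,1$. They are domains because $\mathcal X$ is smooth.

So over $K$, the generic fibre of $\pi$ is the spectrum of $K'\times K^{D-2}$, where $K'/K$ is a quadratic field extension. This extension is separable because $\pi$ is generically étale. The absolute Galois group of $K$ therefore acts on the geometric generic fibre through a group generated by one transposition. Its image lies in $G$. ∎

### 3.2 Counting solutions of norm equations

Let $\Omega$ be the set of $(B,b)\in L^n\times\mathbb F_q^n$ with $B_1,\dots,B_n$ distinct. Then $|\Omega|=(1+O(q^{-1}))q^{n^2+n}$. Let $\nu(B,b)$ be the number of $Y\in L$ satisfying
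$$N(Y-B_i)=b_i\qquad(1\le i\le n).\tag{1}$$
The points $\underline{B_i}$ are separated, so $\nu\le D$.

Write $(\nu)_s=\nu(\nu-1)\cdots(\nu-s+1)$. For $1\le s\le D$, the sum $\sum_\Omega(\nu)_s$ counts the tuples $(B,Y_1,\dots,Y_s)$ over $L$ with
$$N(B_i-B_{i'})\ne0\ \ (i\ne i'),\qquad Y_l\ne Y_{l'}\ \ (l\ne l'),\qquad N(Y_l-B_i)=N(Y_1-B_i)\ \ \text{for all }i,l .$$

In the basis $\omega_1,\dots,\omega_n$, these conditions define a locally closed set over $\mathbb F_q$ of complexity bounded in terms of $n$. In split coordinates this set is exactly $\mathcal Y_s$.

By Proposition 4, $\mathcal Y_s^\circ$ is irreducible of dimension $n^2+n$. Its complement in $\mathcal Y_s$ maps to $\mathcal B\setminus\mathcal B^\circ$ with finite fibres, so it has smaller dimension. For $(B,b)$ uniform in $\Omega$, (LW) now gives
$$\mathbb E\,(\nu)_s=1+O(q^{-1/2})\qquad(0\le s\le D).\tag{2}$$
By inclusion–exclusion,
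$$\Pr(\nu=r)=\sum_{s=r}^{D}\frac{(-1)^{s-r}\,\mathbb E(\nu)_s}{r!\,(s-r)!}=\frac1{r!}\sum_{j=0}^{D-r}\frac{(-1)^j}{j!}+O(q^{-1/2}).\tag{3}$$

### 3.3 Back to the graph

Call a tuple of vertices $(A_0,\alpha_0),\dots,(A_n,\alpha_n)$ *good* if the $A_i$ are distinct, the $\alpha_i$ are not all equal, and $N(2A_i)\ne\alpha_i^2$ for every $i$. All but a proportion $O(q^{-1})$ of the tuples are good.

The common neighbours of a good tuple are exactly the solutions $(X,\xi)\in L\times\mathbb F_q^*$ of
$$N(X+A_i)=\alpha_i\xi\qquad(0\le i\le n).$$
As in [1], put
$$Y=\frac1{X+A_0},\qquad B_i=\frac1{A_0-A_i},\qquad b_i=\frac{\alpha_i}{\alpha_0N(A_i-A_0)} .$$
We have $(X+A_i)/(X+A_0)=(A_i-A_0)(Y-B_i)$. So the common neighbours correspond bijectively to the nonzero solutions $Y$ of (1). The value $Y=0$ solves (1) only if all the $\alpha_i$ are equal. Hence a good tuple has exactly $\nu(B,b)$ common neighbours.

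The map sending a good tuple to $(A_0,\alpha_0,B,b)\in L\times\mathbb F_q^*\times\Omega$ is injective. Its domain and its codomain both have size $(1+O(q^{-1}))q^{t^2}$. Thus (3) gives part (a).

Any $t$ distinct vertices have at most $D$ common neighbours [1]. So the tuples that are not good contribute $O(q^{t^2-1})$ labelled copies of $K_{t,s}$, and (2) gives part (b). Taking $s=D$ shows that $s_t=(t-1)!$. ∎

## 4. Proof of Theorem 2

From now on $n=4$. We write $\mathcal O(m)$ for $\mathcal O_P(mH)$. The canonical bundle of $P$ is $\omega_P=\mathcal O(-2)$.

### 4.1 A residue functional

The next lemma is an instance of Cayley–Bacharach duality; see [7] for background.

**Lemma 5.** *Let $g_1,\dots,g_4$ be sections of $\mathcal O(1)$ whose common zero scheme $\Gamma\subset P$ is finite.*

*(a) Every section of $\mathcal O(1)$ vanishing on the scheme $\Gamma$ is a linear combination of $g_1,\dots,g_4$.*

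*(b) Choose any affine coordinates on the four factors for which $\Gamma\subset\mathbb A^4$, and let $R$ be the coordinate ring of $\Gamma$. There is a linear map $\rho:R\to k$ that kills all polynomials of degree at most $2$ in each variable, and for which the pairing $(u,u')\mapsto\rho(uu')$ on $R$ is nondegenerate.*

*Proof.* The Koszul complex
$$0\to\mathcal O(-4)\to\mathcal O(-3)^4\to\mathcal O(-2)^6\to\mathcal O(-1)^4\to\mathcal O\to\mathcal O_\Gamma\to0$$
is exact. By the Künneth formula, $H^i(P,\mathcal O(m))=0$ for $1\le i\le3$ and all $m$. Twist the complex by $\mathcal O(1)$ and split it into short exact sequences. This shows that $H^0(\mathcal O^4)\to H^0(\mathcal I_\Gamma(1))$ is onto, which is (a).

For (b), twist by $\mathcal O(2)$ instead. The leftmost term becomes $\omega_P$, so the complex defines a class in $\mathrm{Ext}^4(\mathcal O_\Gamma(2),\omega_P)$. Computing the Ext sheaves from the same resolution shows that they vanish outside degree 4, and that this class freely generates the Ext group as an $R$-module.

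Serre duality identifies the Ext group, $R$-linearly, with $H^0(\mathcal O_\Gamma(2))^*=R^*$. Let $\rho$ be the image of the class. It generates $R^*$ as an $R$-module, so the pairing is nondegenerate.

Up to sign, $\rho$ is the composite of the connecting maps
$$H^0(\mathcal O_\Gamma(2))\to H^1(\mathcal I_\Gamma(2))\to\dots\to H^4(\omega_P)=k .$$
The first of these kills the image of $H^0(P,\mathcal O(2))$. ∎

### 4.2 Setup

Suppose that six distinct vertices $(A_i,\alpha_i)$, $0\le i\le5$, have at least 17 common neighbours. Two vertices with the same first coordinate have no common neighbour. So the $A_i$ are distinct, and the points $a_i=-\underline{A_i}$ are separated. Put
$$F_i=\alpha_i^{-1}f_{a_i},\qquad g_i=F_i-F_0\quad(1\le i\le4),\qquad g=F_5-F_0 .$$

By Lemma 3, the scheme $\Gamma=\{g_1=\dots=g_4=0\}$ is finite of length $24$. Each common neighbour $(X,\xi)$ gives a point $\underline X\in\Gamma$ at which $g$ vanishes. Distinct common neighbours have distinct $X$.

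Let $\Phi$ be the semilinear automorphism that raises coefficients to the $q$-th power and sends $x_j$ to $x_{j+1}$, with indices taken modulo 4. It fixes each
$$F_i=\alpha_i^{-1}\prod_j\bigl(x_j+A_i^{q^{j-1}}\bigr).$$
Hence it preserves $\Gamma$ and fixes $g$.

### 4.3 Case 1: $g$ is a linear combination of $g_1,\dots,g_4$

Any five of the $F_i$ are linearly independent. Indeed, the four coordinates can be chosen to kill any four of them, and the fifth is then nonzero. So in the present case there is a relation $\sum_{i=0}^5c_iF_i=0$ with every $c_i\ne0$.

Fix $j\in\{2,3,4\}$ and $m\in\{3,4,5\}$. Specialise the two variables other than $x_1,x_j$ so as to kill the two $F_i$ with $i\notin\{0,1,2,m\}$. This gives a nontrivial linear relation among the four polynomials
$$(x_1-a_{i1})(x_j-a_{ij}),\qquad i\in\{0,1,2,m\}.$$
Therefore the four vectors $(1,a_{i1},a_{ij},a_{i1}a_{ij})$ are dependent. So the four points $(a_{i1},a_{ij})$ lie on a curve of bidegree $(1,1)$ in $\mathbb P^1\times\mathbb P^1$.

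A reducible curve of this bidegree contains at most two separated points. Our curve is therefore the graph of a Möbius transformation $\mu_j$. This transformation is determined by $i=0,1,2$, so it does not depend on $m$. Thus $\mu_j(a_{i1})=a_{ij}$ for all six $i$.

Change the coordinate on the $j$-th factor by $\mu_j$, for $j=2,3,4$. Each $F_i$ becomes a scalar multiple of the symmetric polynomial $\prod_j(x_j-a_{i1})$. So $F_0,\dots,F_4$ form a basis of the span of the five elementary symmetric polynomials $e_0,\dots,e_4$.

All points of $\Gamma$ therefore have the same image under $[e_0:\dots:e_4]$. That is, they are permutations of a single quadruple. Their first coordinates take at most four values, so there are at most four common neighbours. This is a contradiction.

### 4.4 Case 2: $g$ is not a linear combination of $g_1,\dots,g_4$

By Lemma 5(a), $g$ is nonzero on the scheme $\Gamma$. Let $Z\subset\Gamma$ be the subscheme defined by the annihilator of $g$. It is nonempty and $\Phi$-stable.

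Take any affine coordinates as in Lemma 5(b). The coordinate ring of $Z$ is $T=R/\mathrm{Ann}(g)$, and
$$\dim T=\dim gR=24-\dim R/gR\le24-17=7 .$$
Define $\lambda:T\to k$ by $\lambda(u)=\rho(gu)$. Lemma 5(b) gives:

$(*)$ *The pairing $\lambda(uu')$ on $T$ is nondegenerate, and $\lambda$ kills every multilinear polynomial.*

*Step 1: every pair of coordinates satisfies a relation on $Z$.* Call a pair $\{i,j\}$ *bound* if some nonzero form of bidegree $(1,1)$ on the $i$-th and $j$-th factors vanishes on the scheme $Z$. This property does not depend on the choice of affine coordinates. It is equivalent to $\dim V_{ij}\le3$, where
$$V_{ij}=\mathrm{span}(1,x_i,x_j,x_ix_j)\subset T .$$

By $(*)$, the spaces $V_{12}$ and $V_{34}$ are orthogonal, so their dimensions sum to at most $7$. Hence $\{1,2\}$ or $\{3,4\}$ is bound. In the same way, $\{1,3\}$ or $\{2,4\}$ is bound.

Since $Z$ is $\Phi$-stable, the set of bound pairs is invariant under the cyclic shift of the indices. So all six pairs are bound. Fix a corresponding nonzero form $r_{ij}$ for each pair.

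*Step 2: a choice of coordinates.* Choose a point $p\in P(k)$ at which no $r_{ij}$ vanishes, and which differs in every coordinate from every point of $\Gamma$. Choose new affine coordinates with $p=(\infty,\infty,\infty,\infty)$. Then $\Gamma\subset\mathbb A^4$, so there is a functional $\lambda$ satisfying $(*)$ in these coordinates.

The coefficient of $x_ix_j$ in $r_{ij}$ is now nonzero. So for all $i\ne j$ we have a relation in $T$ of the form
$$x_ix_j=c_{ij}x_j+c_{ji}x_i+d_{ij},\qquad c_{ij},c_{ji},d_{ij}\in k.\tag{4}$$

Inside $T$, put
$$U=\mathrm{span}(1,x_1,\dots,x_4),\qquad U_j=\mathrm{span}(1,\ x_i:i\ne j),\qquad x_S=\prod_{i\in S}x_i .$$
Induction on $|S|$, using (4), gives
$$x_S\in U_j\quad\text{and}\quad x_jx_S\equiv\Bigl(\prod_{i\in S}c_{ij}\Bigr)x_j\pmod{U_j}\qquad\text{whenever }j\notin S.\tag{5}$$

*Step 3: $x_j\in U_j$ for every $j$.* For $1\le l\le4$, write $g_l=x_jg_l'+g_l''$, where $g_l'$ and $g_l''$ are multilinear in the other three variables. Since $g_l=0$ in $T$, (5) gives
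$$g_l'\bigl((c_{ij})_{i\ne j}\bigr)\,x_j\in U_j .$$
If $x_j\notin U_j$, all four scalars $g_l'((c_{ij})_{i\ne j})$ vanish. This says that the point of $P$ with $x_j=\infty$ and $x_i=c_{ij}$ for $i\ne j$ lies on $\Gamma$. That is impossible, because $\Gamma\subset\mathbb A^4$.

*Step 4: the contradiction.* By Step 3 and (4), we have $x_j^2\in x_jU_j\subset U$. Together with (4), this shows that $U$ is closed under multiplication by every $x_j$. Since $1\in U$, it follows that $U=T$.

But $\lambda$ kills $U$ by $(*)$. So $\lambda=0$, which contradicts nondegeneracy on the nonzero ring $T$.

Both cases are impossible, so NG(q,5) is $K_{6,17}$-free.

### 4.5 The Turán bound

The graph NG(q,5) has $q^4(q-1)$ vertices. A vertex $(A,\alpha)$ has one neighbour for each $X\ne-A$, with at most one exception, which arises when that neighbour would be the vertex itself. So the minimum degree is at least $q^4-2$.

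Given $v$, let $q$ be the largest prime with $q^5\le v$. By the prime number theorem, $q=(1-o(1))v^{1/5}$. Adding isolated vertices gives a $K_{6,17}$-free graph with $v$ vertices and at least $(\frac12-o(1))v^{9/5}$ edges. ∎

**Remark.** The symmetry $\Phi$ is used only in Step 1 of §4.4, where it forces all six pairs to be bound. We do not claim that the value 17 is optimal.
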